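\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[final]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\sloppy
\title[Spectral synthesis for Gaussian Gabor systems]
{Spectral synthesis for Gaussian Gabor systems: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Belov and Borichev proved that a complete and minimal Gaussian Gabor system can fail to be a strong Markushevich basis, and that the defect of its mixed systems never exceeds one. We give short elementary proofs of both results. The counterexample is an explicit lacunary perturbation of the square lattice and is checked by the residue theorem. The bound on the defect comes from a single identity for planar Cauchy transforms.
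\end{abstract}

\maketitle

\section{Introduction and the main results}

A Gabor expansion represents a function in $L^2(\RR)$ by translates and modulations of a fixed window. For the Gaussian window $\gamma(s)=e^{-\pi s^2}$ and a discrete set $\Lambda\subset\RR^2$, the building blocks form the system
$$
\mathcal G_\Lambda=\{\tau_\lambda\gamma\}_{\lambda\in\Lambda},\qquad
\tau_{(x,y)}\gamma(s)=e^{2\pi iys}\gamma(s-x).
$$
This system is never a Riesz basis \cite{Seip}, but it can be complete and minimal, the classical example being $\Lambda=\mathbb Z^2\setminus\{(0,0)\}$. It then has a unique biorthogonal system $\{h_\lambda\}_{\lambda\in\Lambda}$, and by a theorem of Belov \cite{Bel} each $f\in L^2(\RR)$ is determined by its formal series
\begin{equation}\label{FS}
f\sim\sum_{\lambda\in\Lambda}\langle f,h_\lambda\rangle\,\tau_\lambda\gamma .
\end{equation}

One calls $\mathcal G_\Lambda$ a \emph{strong Markushevich basis} if every $f$ lies in the closed linear span of the terms of \eqref{FS}. Without this property no linear method can sum all the series \eqref{FS}. An equivalent requirement is that the \emph{mixed system}
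$$
\mathcal G_{\Lambda_1,\Lambda_2}=\{\tau_\lambda\gamma\}_{\lambda\in\Lambda_2}\cup\{h_\lambda\}_{\lambda\in\Lambda_1}
$$
be complete for each partition $\Lambda=\Lambda_1\sqcup\Lambda_2$.

The following two theorems are the main results of Baranov, Belov and Borichev \cite{BBB}. The explicit set in the first one is our addition.

\begin{theorem}\label{T1}
A complete and minimal system $\mathcal G_\Lambda$ need not be a strong Markushevich basis. An example is given by the set $\Lambda$ obtained from $\mathbb Z^2\setminus\{(0,0)\}$ by moving $(t,0)$ to $(4t/3,0)$ for all $t=4^n$ and $t=4^n+1$, $n\ge1$.
\end{theorem}

\begin{theorem}\label{T2}
If $\mathcal G_\Lambda$ is complete and minimal, then $\dim\mathcal G_{\Lambda_1,\Lambda_2}^\perp\le1$ for every partition $\Lambda=\Lambda_1\sqcup\Lambda_2$.
\end{theorem}

For Theorem~\ref{T1} we keep the framework of \cite{BBB}, which originates in the same authors' work on exponentials \cite{BBBexp}. One looks for two non-orthogonal vectors $F$ and $H$, each annihilating one half of a mixed system, where $F$ differs from the generating function of $\Lambda$ by a quotient of lacunary products. In \cite{BBB} the set $\Lambda$ is implicit, $H$ is obtained by solving an infinite linear system, and the estimates must be uniform in a large parameter. Semenov \cite{Sem} follows that scheme in weighted spaces. For exponentials, Baranov, Belov and Kulikov \cite{BBK} found explicit generating functions which, like ours, have peaks along a lacunary sequence; their second vector comes from a fixed point argument. Here there is no parameter to choose and no system to solve. We let $H$ represent the functional ``sum of the residues of $f(z)/(zF(z))$ at $0,4,16,\dots$'', and all the orthogonality relations for $H$ follow from one contour integral.

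The proof of Theorem~\ref{T2} in \cite{BBB} uses expansions over an auxiliary lattice, a weak type estimate of Mattila and Melnikov, and a Liouville theorem with exceptional sets that rests on the Ahlfors--Beurling--Carleman inequality. We need none of these. Instead we prove directly the identity \eqref{key}, a planar counterpart of a discrete identity known for exponentials (see \cite{BBBexp} and \cite[Section~4]{BBK}). The difference quotient behind it goes back to de Branges and has been used in Fock spaces in \cite{BBBy,BB,ABBH}. Closest to our argument is \cite{BBBy}, where such a quotient gives the completeness of the biorthogonal system. The concluding $2\times2$ determinant is taken from \cite{BBB}.

Apart from textbook analysis, the proofs use only the Bargmann transform and the quasi-periodicity of the Weierstrass $\sigma$-function.

\subsection*{Organization of the paper}
Section~\ref{s2} restates the two theorems for entire functions, as Theorems~\ref{t1} and~\ref{t2}. Their proofs occupy Sections~\ref{s3} and~\ref{s4} and are independent of each other.

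\subsection*{Notations}
For nonnegative quantities, $U\lesssim V$ stands for $U\le CV$ with $C$ independent of the variables $z$ and $n$, and $U\asymp V$ stands for the two-sided estimate. Area measure is denoted by $m_2$, and $\RR^2$ is identified with $\CC$.

\section{Bargmann transform and the Fock space}\label{s2}

Put $w(z)=e^{-\pi|z|^2/2}$ and $d\nu=w^2\,dm_2$. The Fock space $\FF$ consists of the entire functions in $L^2(\nu)$. We recall some standard facts \cite[Section~3.4]{Gro}. The polynomials are dense in $\FF$, and the functions $k_\lambda(z)=e^{\pi\bar\lambda z}$ satisfy $\langle f,k_\lambda\rangle=f(\lambda)$ and $\|k_\lambda\|=1/w(\lambda)$. Hence, for $f\in\FF$,
\begin{equation}\label{point}
|f|w\le\|f\|,\qquad \lim_{z\to\infty}f(z)w(z)=0;
\end{equation}
the second relation follows from the first by polynomial approximation. The Bargmann transform
$$
\mathcal Bf(z)=2^{1/4}\int_\RR f(s)\,e^{2\pi sz-\pi s^2-\pi z^2/2}\,ds
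$$
is a unitary map of $L^2(\RR)$ onto $\FF$ which takes $\tau_\lambda\gamma$ to a nonzero multiple of $k_{\bar\lambda}$. We may therefore work with systems of kernels. The conjugation is harmless, since the set in Theorem~\ref{T1} is symmetric about the real axis.

Completeness of $\{k_\lambda\}_{\lambda\in\Lambda}$ means that no nonzero element of $\FF$ vanishes on $\Lambda$. Suppose that the system is complete and minimal. Take a point $\mu\in\Lambda$ and a nonzero element of $\FF$ vanishing on $\Lambda\setminus\{\mu\}$, and multiply this element by $z-\mu$. The product $G$ is called the \emph{generating function}. It vanishes on $\Lambda$, so $G\notin\FF$. For $\lambda\in\Lambda$, the function
$$
g_\lambda(z)=\frac{G(z)}{z-\lambda}
$$
belongs to $\FF$ and vanishes on $\Lambda\setminus\{\lambda\}$. By completeness, $g_\lambda(\lambda)\ne0$ and
\begin{equation}\label{line}
\bigl\{f\in\FF:\ f=0\text{ on }\Lambda\setminus\{\lambda\}\bigr\}=\CC g_\lambda .
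\end{equation}
Thus $\{g_\lambda\}_{\lambda\in\Lambda}$ is the biorthogonal system up to normalization, and our task is to prove the following statements.

\begin{theorem}\label{t1}
For the set $\Lambda$ described in Theorem~\ref{T1}, the system $\{k_\lambda\}_{\lambda\in\Lambda}$ is complete and minimal in $\FF$. It is not a strong Markushevich basis, and one of its mixed systems is incomplete.
\end{theorem}

\begin{theorem}\label{t2}
For any complete and minimal system $\{k_\lambda\}_{\lambda\in\Lambda}$ in $\FF$ and any partition $\Lambda=\Lambda_1\sqcup\Lambda_2$, the space
$$
N=\bigl(\{k_\lambda\}_{\lambda\in\Lambda_2}\cup\{g_\lambda\}_{\lambda\in\Lambda_1}\bigr)^\perp
$$
has dimension at most one.
\end{theorem}

Let $\sigma$ be the Weierstrass function of the lattice $\ZZ=\mathbb Z+i\mathbb Z$. It is entire, its zeros are simple and form the set $\ZZ$, and $\sigma'(0)=1$. The classical identities $\sigma(z+1)=-e^{\pi(z+1/2)}\sigma(z)$ and $\sigma(iz)=i\sigma(z)$ show that $|\sigma|w$ is $\ZZ$-periodic (see \cite[Chapter~1]{Zhu}). Consequently,
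\begin{equation}\label{sigma}
|\sigma(z)|w(z)\asymp\dist(z,\ZZ),\qquad z\in\CC.
\end{equation}

\section{Proof of Theorem~\ref{t1}}\label{s3}

\subsection{Construction}
Let $a=4/3$ and put
\begin{gather*}
R_j(z)=\prod_{m\ge1}\frac{1-z/(a(4^m+j))}{1-z/(4^m+j)},\qquad j=0,1,\\
F(z)=\frac{\sigma(z)}{z}\,R_1(z),\qquad G(z)=F(z)R_0(z).
\end{gather*}
The poles of $R_0$ and $R_1$ are cancelled by zeros of $\sigma$, so $F$ and $G$ are entire. The numbers $a(4^m+j)$ are distinct, and none is an integer because $3\nmid 4^m+j$. Hence the zeros of $G$ are simple and form the set $\Lambda$. Also, $F(0)=1$ and $F$ has a simple zero at each point $4^n$, $n\ge1$. Define $g_\lambda=G/(\cdot-\lambda)$ for $\lambda\in\Lambda$, and
$$
\Lambda_1=\{a4^n:n\ge1\},\qquad \Lambda_2=\Lambda\setminus\Lambda_1,\qquad
H=k_0+\sum_{n\ge1}\frac{k_{4^n}}{4^n\,\overline{F'(4^n)}}.
$$
In Subsection~\ref{est} we check that $F,g_\lambda\in\FF$ and that the last series converges in $\FF$. Thus
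\begin{equation}\label{H}
\langle f,H\rangle=f(0)+\sum_{n\ge1}\frac{f(4^n)}{4^nF'(4^n)},\qquad f\in\FF,
\end{equation}
which is the sum of the residues of $f(z)/(zF(z))$ at $0$ and at the points $4^n$.

\subsection{Four properties}
The theorem follows from these assertions:
\begin{itemize}
\item[(1)] $\{k_\lambda\}_{\lambda\in\Lambda}$ is complete and minimal;
\item[(2)] $F\perp k_\lambda$ for $\lambda\in\Lambda_2$;
\item[(3)] $H\perp g_\lambda$ for $\lambda\in\Lambda_1$;
\item[(4)] $\langle F,H\rangle=1$.
\end{itemize}
Indeed, let $M$ be the closed span of $\{k_\lambda\}_{\lambda\in\Lambda_2}$. By (3), every term of the formal series of $H$ lies in $M$, while $H\notin M$ by (2) and (4). Moreover, the component of $H$ orthogonal to $M$ is a nonzero vector annihilating $\{k_\lambda\}_{\lambda\in\Lambda_2}\cup\{g_\lambda\}_{\lambda\in\Lambda_1}$.

\subsection{Estimates}\label{est}
For $n\ge0$ consider the square contour
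$$
\Gamma_n=\bigl\{x+iy:\ \max(|x|,|y|)=2\cdot4^n+\tfrac12\bigr\},
$$
which lies at distance $1/2$ from $\ZZ$. For $n\ge1$ let $K_n$ be the closed region between $\Gamma_{n-1}$ and $\Gamma_n$. On $K_n$ we have $\frac12\,4^n\le|z|\le\frac{10}3\,4^n$.

\begin{claim}\label{cl}
For $j=0,1$ and $z\in K_n$,
$$
|R_j(z)|\lesssim\frac{3^n}{|z-4^n-j|}.
$$
The reverse estimate also holds if $z\in\Gamma_n$ or $|z-4^n|<1$.
\end{claim}

\begin{proof}
With $t=4^m+j$, write the $m$-th factor of $R_j$ as
$$
\frac1a\cdot\frac{1-at/z}{1-t/z}\quad\text{if }m\le n,\qquad\qquad
\frac{1-z/(at)}{1-z/t}\quad\text{if }m>n.
$$
Since $4^m\le t<at\le\frac53\,4^m$, for $m\ne n$ each quantity subtracted from $1$ here has modulus at most $\frac{10}3\,4^{-|m-n|}\le\frac56$. These bounds are summable in $m$, uniformly in $n$, so
$$
|R_j(z)|\asymp a^{-n}\,\frac{|z-a(4^n+j)|}{|z-4^n-j|},\qquad z\in K_n.
$$
The numerator is $\lesssim4^n$ on $K_n$, and it is at least $4^n/12$ if $z\in\Gamma_n$ or $|z-4^n|<1$. Finally, $4/a=3$.
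\end{proof}

Multiplying these estimates by \eqref{sigma}, and letting $z\to4^n$ for the middle line, we obtain
\begin{align}
|F|w&\lesssim\frac{(3/4)^n}{1+|z-4^n|}, &
|G|w&\lesssim\frac{(9/4)^n}{(1+|z-4^n|)^2} &&\text{on }K_n,\label{upper}\\
|F'|w&\asymp(3/4)^n, & |G|w&\asymp(9/4)^n &&\text{at }z=4^n,\label{peak}\\
|R_0|&\asymp(3/4)^n, & |G|w&\asymp(9/64)^n &&\text{on }\Gamma_n.\label{contour}
\end{align}
By \eqref{upper},
$$
\int_{K_n}\Bigl(|F(z)|^2+\frac{|G(z)|^2}{|z|^2}\Bigr)\,d\nu(z)\lesssim n\,(9/16)^n,
$$
so $F$ and all the $g_\lambda$ belong to $\FF$. By \eqref{peak}, the $n$-th term of the series defining $H$ has norm $\asymp3^{-n}$, so this series converges in $\FF$.

\subsection{Proof of properties (1)--(4)}

\subsection*{(1)}
The functions $g_\lambda/G'(\lambda)$ form a biorthogonal system, which proves minimality. Let $f\in\FF$ vanish on $\Lambda$. Then $T=f/G$ is entire. By \eqref{point} and \eqref{contour}, $|T(z)|\lesssim(64/9)^n\le|z|^2$ on $\Gamma_n$, so $T$ is a polynomial by Cauchy's estimates. By \eqref{point} and \eqref{peak}, $T(4^n)\to0$. Hence $T=0$, which proves completeness.

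\subsection*{(2)}
On $\Lambda_2$ we have $FR_0=G=0$ and $R_0\ne0$, so $F=0$ there.

\subsection*{(3)}
Let $\lambda\in\Lambda_1$. Since $R_0(\lambda)=0$, the function
$$
\frac{g_\lambda(z)}{zF(z)}=\frac{R_0(z)}{z(z-\lambda)}
$$
has poles only at $0$ and at the points $4^n$. By \eqref{contour}, its integral over $\Gamma_n$ tends to zero. So the sum of its residues is zero, and by \eqref{H} this sum is $\langle g_\lambda,H\rangle$.

\subsection*{(4)}
Since $F(4^n)=0$ for $n\ge1$, formula \eqref{H} gives $\langle F,H\rangle=F(0)=1$. \qed

\section{Proof of Theorem~\ref{t2}}\label{s4}

For $f,h\in\FF$ consider the Cauchy transform
$$
C_{f,h}(z)=\int_\CC\frac{f(\xi)\overline{h(\xi)}}{z-\xi}\,d\nu(\xi).
$$
Part (a) of the next lemma appears in \cite[Lemma~3.1]{BB}. Part (b) is an averaged form of an asymptotic relation used in \cite{BBB}; in this form it needs only Fubini's theorem and dominated convergence.

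\begin{lemma}\label{cauchy}
Let $f,h\in\FF$.
\begin{itemize}
\item[(a)] The integral $C_{f,h}(z)$ converges absolutely for every $z$, is bounded, and tends to zero as $z\to\infty$.
\item[(b)] $\displaystyle\lim_{R\to\infty}\frac1{R^2}\int_{|z|<R}\bigl|zC_{f,h}(z)-\langle f,h\rangle\bigr|\,dm_2(z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\varphi=|fh|w^2$ is integrable over $\CC$. By \eqref{point}, it is bounded and tends to zero at infinity. For every $r>0$,
$$
\int_\CC\frac{\varphi(\xi)}{|z-\xi|}\,dm_2(\xi)\le\frac{\|\varphi\|_{L^1}}r+2\pi r\sup_{|\xi-z|<r}\varphi(\xi),
$$
and (a) follows. Since $\frac z{z-\xi}-1=\frac\xi{z-\xi}$, the expression under the limit in (b) is at most $\int_\CC J_R\,\varphi\,dm_2$, where
$$
J_R(\xi)=\frac1{R^2}\int_{|z|<R}\frac{|\xi|}{|z-\xi|}\,dm_2(z).
$$
If $|\xi|\ge2R$, then $J_R(\xi)\le2\pi$. If $|\xi|<2R$, integration over the larger disc $|z-\xi|<3R$ gives $J_R(\xi)\le6\pi|\xi|/R$. Thus $J_R\le12\pi$ and $J_R\to0$ pointwise, and (b) follows by dominated convergence.
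\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
If $\Lambda_1$ is empty, then $N=\{0\}$. Otherwise fix $\mu\in\Lambda_1$ and write $g=g_\mu$, so that the generating function is $G(z)=(z-\mu)g(z)$. Let $f,h\in N$. In the first two steps we show that
\begin{equation}\label{key}
g\,C_{f,h}=f\,C_{g,h}.
\end{equation}

\subsection*{Step 1}
Put
$$
Q(z)=g(z)C_{f,h}(z)-f(z)C_{g,h}(z)
=\int_\CC\frac{g(z)f(\xi)-f(z)g(\xi)}{z-\xi}\,\overline{h(\xi)}\,d\nu(\xi).
$$
The quotient under the integral is entire in $(z,\xi)$. For $z$ in a compact set it is bounded by a constant multiple of $1+|f(\xi)|+|g(\xi)|$. Hence $Q$ is entire. By Lemma~\ref{cauchy}(a), $|Q|\lesssim|f|+|g|$, so $Q\in\FF$.

Let $\lambda\in\Lambda\setminus\{\mu\}$. Then $g(\lambda)=0$ and
$$
Q(\lambda)=f(\lambda)\Bigl\langle\frac g{\cdot-\lambda},h\Bigr\rangle
=\frac{f(\lambda)\,\langle g_\lambda-g_\mu,h\rangle}{\lambda-\mu}=0,
$$
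because $f(\lambda)=0$ if $\lambda\in\Lambda_2$, and the inner product vanishes if $\lambda\in\Lambda_1$. By \eqref{line}, $Q=cg$ for a constant $c$, that is,
$$
g\,(C_{f,h}-c)=f\,C_{g,h}.
$$

\subsection*{Step 2}
Suppose that $c\ne0$. By Lemma~\ref{cauchy}(a), for large $|z|$ we then have $|g(z)|\le\varepsilon(z)|f(z)|$, where $\varepsilon(z)\to0$ as $z\to\infty$. So the meromorphic function $g/f$ extends analytically to a neighbourhood of infinity and vanishes at infinity. Therefore $g/f=O(1/|z|)$, and $|G|\lesssim|f|$ outside a disc. This contradicts $G\notin\FF$. Hence $c=0$, and \eqref{key} is proved.

\subsection*{Step 3}
Apply \eqref{key} to the four pairs $(u,v)$ with $u,v\in\{f,h\}$. Off the zeros of $g$ we get $C_{u,v}=u\,C_{g,v}/g$, and so
\begin{equation}\label{det}
C_{f,f}\,C_{h,h}=C_{f,h}\,C_{h,f}.
\end{equation}
By Lemma~\ref{cauchy}(b), the mean of $\sum_{u,v}|zC_{u,v}(z)-\langle u,v\rangle|$ over the disc $|z|<R$ tends to zero. Hence there are points $z_n$ with $g(z_n)\ne0$ such that $z_nC_{u,v}(z_n)\to\langle u,v\rangle$ for all four pairs. Multiplying \eqref{det} at $z_n$ by $z_n^2$ and passing to the limit, we find that
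$$
\|f\|^2\|h\|^2=|\langle f,h\rangle|^2.
$$
This is the case of equality in the Cauchy--Schwarz inequality. Thus any two vectors $f,h\in N$ are linearly dependent.
\end{proof}

\end{document}
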